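# Sharp well-posedness and absence of spurious minima for the modified error in constitutive equation method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aquino and Bonnet proved that the stationarity system of the modified error in constitutive equation (MECE) method is well posed under an abstract coercivity hypothesis on the measurements. When boundary conditions are missing, that hypothesis excludes the $L^2$ misfit, and they did not determine which measurement regions satisfy it. We give a necessary and sufficient condition, for anisotropic moduli that are measurable in the body and have vanishing mean oscillation at the unknown boundary. The region must be *thick* at the unknown boundary and must see every clamped eigenmode at the working frequency. The same condition characterizes well-posedness for the $L^2$ misfit in its natural graph space. For misfits that control the strain, we also prove a global convexity-type inequality at finite penalty weight. It excludes spurious stationary points above an explicit threshold, which is optimal for isotropic media.

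## 1. Setting and previous results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Let $\Gamma_D,\Gamma_c$ be disjoint relatively open subsets of $\partial\Omega$, not both empty. The body is clamped on $\Gamma_D$, no boundary condition is known on $\Gamma_c$, and tractions are known elsewhere. We assume a regularity condition that holds for finite unions of Lipschitz patches:

**(G)** There is $c_0>0$ such that, for $\Gamma\in\{\Gamma_D,\Gamma_c\}$, $z\in\overline\Gamma$ and $0<r\le1$, the ball $B(z,r)$ contains a ball $B(z',c_0r)$ with $z'\in\Gamma$ and $\partial\Omega\cap B(z',c_0r)\subset\Gamma$.

Fix a frequency $\omega\ge0$ and a density $\rho\in L^\infty(\Omega)$ with a positive lower bound. The elasticity tensor $C(x)$ is a measurable field of symmetric operators on symmetric matrices, with
$$\alpha|\xi|^2\le C(x)\xi:\xi\le\beta|\xi|^2,\qquad 0<\alpha<\beta. \tag{1}$$
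Fields are real; complex data split into real and imaginary parts. Write $\varepsilon(u)$ for the symmetric gradient, and set
$$U=\{v\in H^1(\Omega;\mathbb R^d):v=0\text{ on }\Gamma_D\},\qquad W=\{v\in U:v=0\text{ on }\Gamma_c\},$$
$$a(u,v)=\int_\Omega C\varepsilon(u):\varepsilon(v),\qquad \langle Lu,\varphi\rangle=a(u,\varphi)-\omega^2\int_\Omega\rho\,u\cdot\varphi .$$
Thus $L:U\to W'$. By Korn's inequality, $\|\varphi\|_W=a(\varphi,\varphi)^{1/2}$ is equivalent to the $H^1$ norm on $W$. Let $A:W\to W'$ be the Riesz map for this norm.

Let $M:U\to Y$ be a bounded observation operator into a Hilbert space, $b\in Y$ the data, and $f\in W'$ the load. Minimizing the MECE functional over balanced stresses leaves
$$J(u)=\tfrac12\|f-Lu\|_{W'}^2+\tfrac\kappa2\|Mu-b\|^2,\qquad\kappa>0 .$$
The *reduced functional* is $\Lambda(C)=\inf_{u\in U}J(u)$. The *stationarity system* of [1] is
$$Aw+Lu=f,\qquad \langle Lv,w\rangle=\kappa\,(Mu-b,Mv)\quad\text{for all }v\in U. \tag{S}$$

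**Notation.** $\|\cdot\|_S$ is the $L^2$ norm on a set $S$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$ or of $Y$. We put $\Omega(x,r)=\Omega\cap B(x,r)$, $B_R=B(0,R)$, $F=\overline{\Gamma_c}$ and $\delta(x)=\operatorname{dist}(x,F)$. Constants in $\lesssim$ may depend on the geometry, the coefficients, $\omega$ and $M$, but never on $\kappa$.

### Previous results

The main theorem of Aquino and Bonnet [1, Theorem 1] states that (S) is well posed in $U\times W$ if
$$\|u\|_{H^1}\lesssim\|Mu\|\qquad\text{for all }u\in U\text{ with }Lu=0. \tag{AB}$$
Its constants grow linearly in $\kappa$. Bounds uniform for large $\kappa$ are obtained there under the further assumption that $M$ has closed range. For $\Gamma_c\neq\emptyset$, the authors note that (AB) fails for the $L^2$ misfit and suggest the $H^1$ norm on the measurement region instead. Their Theorem 2 shows that the leading term of the Hessian of $\Lambda$ as $\kappa\to\infty$ is nonnegative, for perturbations supported in that region.

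Bonnet, Salasiya and Guzina [2] extend the formulation to viscoelasticity and describe the $L^2$ misfit as a common choice. Van Leeuwen and Yang [3] analyze a related penalty functional with finitely many measurements and a well-posed forward problem, and obtain convexity in a limiting case. To my knowledge, [1] remains the strongest result on the two questions treated here.

Density conditions characterize dominating sets in Bergman spaces. This is due to Luecking [4], who also treated harmonic functions in model domains [5]. Green and Wagner [6] extended the holomorphic result to strongly pseudoconvex domains. Those results do not cover systems with rough coefficients, mixed boundary conditions or strain measurements. The scheme of Section 5, summing local estimates over balls of Whitney size, is adapted from this literature.

## 2. New results

For a measurable set $E\subset\Omega$, put
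$$M_0u=u|_E,\qquad M_1u=(u|_E,\varepsilon(u)|_E),$$
with values in $L^2(E)$. Everything below also holds, with the same proofs, for $M_1u=(u|_E,\nabla u|_E)$.

Call $E$ **thick** if
$$\liminf_{r\to0}\ \inf_{z\in\Gamma_c}\ r^{-d}\,|E\cap B(z,r)|>0 .$$
We use two more conditions.

**(N)** If $u\in W$, $Lu=0$ and $u=0$ a.e. on $E$, then $u=0$.

**(V)** $\sup_{z\in F}r^{-d}\int_{\Omega(z,r)}|C-C_{z,r}|\to0$ as $r\to0$, where $C_{z,r}$ is the mean of $C$ on $\Omega(z,r)$.

Condition (V) holds if $C$ is continuous at the points of $F$. It imposes nothing away from $F$.

Let $X$ be the completion of $U$ in the norm $(\|u\|^2+\|Lu\|_{W'}^2)^{1/2}$. Lemma 3 shows that $X$ is a space of $L^2$ functions with $\delta\nabla u\in L^2$.

**Theorem 1.** *Let $\Gamma_c\ne\emptyset$, $\omega\ge0$ and $\kappa>0$. Assume either that (V) holds, or that $E$ contains a collar $\{x\in\Omega:\delta(x)<r_0\}$. The following are equivalent.*

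1. *$E$ is thick and (N) holds.*
2. *For $M=M_1$, system (S) has exactly one solution in $U\times W$ for every $(f,b)$.*
3. *$M_1$ satisfies (AB).*
4. *For $M=M_0$, system (S) has exactly one solution in $X\times W$ for every $(f,b)$.*
5. *$\|u\|\lesssim\|Lu\|_{W'}+\|u\|_E$ for all $u\in U$.*

*When these hold, and $(Z,M)$ is $(U,M_1)$ or $(X,M_0)$, the solution satisfies*
$$\|u\|_Z+\|w\|_W\lesssim\|f\|_{W'}+\inf_{v\in Z}\Big(\|v\|_Z+(1+\sqrt\kappa)\,\|b-Mv\|\Big). \tag{2}$$

Some consequences and comments:

- Condition (N) is automatic unless $\omega$ is one of the discrete eigenfrequencies of the body clamped on $\Gamma_D\cup\Gamma_c$. At all other frequencies, thickness alone decides well-posedness.
- If $E$ has an interior point and $C$ is isotropic with Lipschitz shear modulus, then (N) holds at every frequency, because a solution vanishing on an open set vanishes identically [7]. The proof of Theorem 1 itself uses no unique continuation for variable coefficients.
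- A thick set need not contain a neighbourhood of any boundary point. One ball of fixed small relative size in each Whitney cube near $\Gamma_c$ suffices.
- Parts 4 and 5 cover the $L^2$ misfit, which [1] excludes. With $E=\Omega$ they hold at every frequency for every measurable $C$ satisfying (1).
- For data $b=Mu^m$ with $u^m\in Z$, the bound (2) is uniform over $0<\kappa<\infty$. Lemma 4 proves (2) for every $M$ satisfying (AB), without a closed range assumption.

The second theorem needs neither thickness, (N), (V) nor (AB), and it allows $\Gamma_c=\emptyset$. Call $C$ *stationary* in a convex set $Q$ if $\Lambda'(C)[C'-C]\ge0$ for all $C'\in Q$.

**Theorem 2.** *Let $E$ be measurable and suppose $\|\varepsilon(v)\|_E\le\|Mv\|$ on $U$. Let $Q$ be a convex set of tensors that satisfy (1) and agree outside $E$. Put*
$$\kappa_*=\frac{(\beta-\alpha)^2}{2(\alpha+\beta)}\ \text{ if all tensors in $Q$ are isotropic},\qquad \kappa_*=(\sqrt\beta-\sqrt\alpha)^2\ \text{ otherwise}.$$
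*Then $\Lambda$ is real analytic with respect to $L^\infty$ perturbations supported in $E$. For arbitrary data, any $\kappa>\kappa_*$ and all $C,C'\in Q$,*
$$\Lambda(C')\ \ge\ t^2\Lambda(C)+t\,\Lambda'(C)[C'-C],\qquad t=\frac{\kappa-\kappa_*}{\kappa+\kappa_*}. \tag{3}$$
*Hence every stationary point satisfies $\Lambda(C)\le t^{-2}\inf_Q\Lambda$. For exact data generated by a tensor in $Q$, every stationary point is a global minimizer.*

*The isotropic threshold is optimal: for every $0<\kappa<\kappa_*$ there is an isotropic example with exact data and a strict local minimizer that is not global.*

The threshold does not depend on the frequency, the domain, the boundary conditions or the dimension of $Q$. As $\kappa\to\infty$ we have $t\to1$, and (3) with $t=1$ is the convexity inequality.

**Scope.** The constants in Theorem 1 come from compactness arguments and are not explicit. Theorem 2 does not cover the pure $L^2$ misfit.

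## 3. Preliminaries

For a Lipschitz function $\chi$ and $v\in H^1$, expanding both sides gives
$$a(\chi v,\chi v)=a(v,\chi^2v)+\int_\Omega C(v\odot\nabla\chi):(v\odot\nabla\chi), \tag{4}$$
where $\odot$ is the symmetrized tensor product.

There is also a constant $K_0$ such that
$$\|w\|_{\Omega(z,r)}\lesssim r\,\|\nabla w\|_{\Omega(z,K_0r)}\qquad(w\in W,\ z\in F,\ r\text{ small}). \tag{5}$$
After flattening the boundary, this is the Poincaré inequality on a cube for functions that vanish on a fixed fraction of one face. That fraction is supplied by (G).

**Lemma 3.** *Let $\Gamma_c\neq\emptyset$. The natural map $X\to L^2(\Omega)$ is injective, and*
$$\|\delta u\|_{H^1}+\|\delta\nabla u\|\lesssim\|u\|_X. \tag{6}$$
*Let $\chi_\tau=\delta/(\delta+\tau)$ for $0<\tau\le1$. If $u\in X$ and $Lu=0$, then $\chi_\tau u\in W$ and, uniformly in $\tau$,*
$$\|\chi_\tau u\|_{H^1}+\|\chi_\tau\nabla u\|\lesssim\|u/(\delta+\tau)\|. \tag{7}$$

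*Proof.* For $u\in U$, both $\delta u$ and $\delta^2u$ lie in $W$, and $\|\delta^2u\|_W\lesssim\|\delta u\|_W$. By (4),
$$\|\delta u\|_W^2\lesssim\|Lu\|_{W'}\|\delta u\|_W+\|u\|^2.$$
This proves (6) on $U$.

Elements of $W$ that vanish near $F$ are dense in $W$. To see this, multiply $\varphi\in W$ by $\min(1,(\delta/r-1)_+)$. By (5) and a covering of bounded overlap, the term containing the gradient of the cutoff is bounded by
$$r^{-1}\|\varphi\|_{\{\delta<2r\}}\lesssim\|\nabla\varphi\|_{\{\delta<3K_0r\}}\to0 .$$

Now suppose $u_n\in U$, $u_n\to0$ in $L^2$ and $Lu_n\to g$ in $W'$. By (6), $\delta\nabla u_n$ converges in $L^2$, necessarily to $0$. So $g$ annihilates the dense set above, and $g=0$. This proves injectivity, and (6) extends to $X$.

For (7), take $u_n\in U$ converging to $u$ in $X$. By (6), $\chi_\tau u_n\to\chi_\tau u$ and $\chi_\tau^2u_n\to\chi_\tau^2u$ in $W$. Pass to the limit in (4), and use $Lu=0$ and $1+|\nabla\chi_\tau|\lesssim(\delta+\tau)^{-1}$. ∎

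**Lemma 4.** *Let $Z$ be a Hilbert space with a bounded map $U\to Z$ of dense range, such that $L$ and $M$ extend boundedly to $Z$.*

*(a) System (S) is uniquely solvable in $Z\times W$ for all $(f,b)$ if and only if*
$$\|u\|_Z\lesssim\|Lu\|_{W'}+\|Mu\|\qquad(u\in U). \tag{8}$$

*(b) If (8) holds, so does (2).*

*(c) It suffices to check (8) for $u\in U$ with $Lu=0$.*

*Proof.* (a) A pair solves (S) exactly when $w=A^{-1}(f-Lu)$ and $u$ minimizes $J$ on $Z$. This is the least squares problem for $T=(L,\sqrt\kappa M)$. It is uniquely solvable for all data exactly when $T$ is injective with closed range, which is (8).

(c) The operator $L|_W$ is a compact perturbation of $A$, so $L(W)$ is closed and has finite codimension. Hence $L(U)$ is closed, and each $g\in L(U)$ has a preimage $u_1$ with $\|u_1\|_{H^1}\lesssim\|g\|_{W'}$. Take $g=Lu$ and apply the hypothesis to $u-u_1$.

(b) The data $(Lv,Mv)$ give the solution $(v,0)$. By linearity it remains to treat data of the forms $(0,b)$ and $(f,0)$. In each case $\|w\|_W=\|f-Lu\|_{W'}$.

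For $(0,b)$, the inequality $J(u)\le J(0)$ gives $\|w\|_W=\|Lu\|_{W'}\le\sqrt\kappa\|b\|$ and $\|Mu\|\le2\|b\|$.

For $(f,0)$, it gives $\|w\|_W\le\|f\|_{W'}$ and $\|Lu\|_{W'}\le2\|f\|_{W'}$. Choose $u_1$ as above, with $Lu_1$ the orthogonal projection of $f$ onto $L(U)=L(Z)$. Then $J(u)\le J(u_1)$ gives $\|Mu\|\le\|Mu_1\|\lesssim\|f\|_{W'}$.

In both cases, conclude with (8). ∎

For $s\in\{0,1\}$, consider the estimate
$$\|u\|_{H^s}\lesssim\|Lu\|_{W'}+\|M_su\|\qquad(u\in U). \tag{O$_s$}$$
By Lemma 4, statements 2 and 3 of Theorem 1 are equivalent to (O$_1$), and statements 4 and 5 to (O$_0$). The same lemma gives (2). It remains to show that statement 1 implies both estimates, and that either estimate implies statement 1.

## 4. Blow-ups at the unknown boundary

Assume (V), and let $z_n\in F$ and $r_n\to0$. Use the variable $y=(x-z_n)/r_n$, and write $\Omega_n,E_n,C_n,\rho_n$ for the rescaled objects. After passing to a subsequence and rotating the axes, the following hold.

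- In each fixed ball, for large $n$, $\Omega_n$ coincides with $\{y_d>\psi_n(y')\}$. Here $\psi_n(0)=0$ and $\psi_n$ is $\ell$-Lipschitz, with $\ell$ depending only on $\Omega$.
- $\psi_n\to\psi$ locally uniformly. We put $h(y)=y_d-\psi(y')$ and $\Omega_\infty=\{h>0\}$.
- There is a constant tensor $C_\infty$ satisfying (1) such that $\mathbf 1_{\Omega_n}(C_n-C_\infty)\to0$ almost everywhere.

For the last point, let $C_\infty$ be a limit of the means $C_{z_n,r_n}$. By (V) and $|\Omega(z,r)|\gtrsim r^d$, the means $C_{z_n,Rr_n}$ have the same limit for every fixed $R\ge1$. This gives convergence in $L^1_{\rm loc}$, and hence almost everywhere along a subsequence.

We will use three facts.

**(B1)** *Let $G\subset\Omega_\infty$ be open. Suppose $v_n\rightharpoonup v$ in $H^1_{\rm loc}(G)$ and $\operatorname{div}(C_n\varepsilon(v_n))\to0$ in $L^2_{\rm loc}(G)$. Then $v$ is real analytic, and $v_n\to v$ and $\varepsilon(v_n)\to\varepsilon(v)$ in $L^2_{\rm loc}(G)$.*

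The limit solves the constant-coefficient elliptic system $\operatorname{div}(C_\infty\varepsilon(v))=0$, so it is analytic. Rellich's theorem gives $v_n\to v$. Testing with $\chi(v_n-v)$, where $0\le\chi\in C_c^\infty(G)$, gives $\int\chi\, C_n\varepsilon(v_n):\varepsilon(v_n-v)\to0$. Since $C_n\varepsilon(v)$ converges strongly, it follows that $\int\chi\, C_n\varepsilon(v_n-v):\varepsilon(v_n-v)\to0$.

**(B2)** *Let $B''\Subset B'$ be balls. Suppose $v_n$ is bounded in $H^1(\Omega_n\cap B')$ and $v_n\to0$ in $L^2_{\rm loc}(\Omega_\infty\cap B')$. Then the $L^2$ norms of $v_n$ on $\Omega_n\cap B''$ and on $\partial\Omega_n\cap B''$ tend to zero.*

Take $\chi\in C_c^\infty(B')$ equal to $1$ on $B''$. The functions $(\chi v_n)(y',y_d+\psi_n(y'))$ are bounded in $H^1(\mathbb R^d_+)$, have uniformly bounded supports, and tend weakly to $0$. Apply compactness of the embedding into $L^2$ and of the trace.

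**(B3)** *If $\int_{\Omega_n}C_n\varepsilon(v):\varepsilon(\chi^2v)=\int_{\Omega_n}g\cdot\chi^2v$, then*
$$\alpha\|\varepsilon(\chi v)\|_{\Omega_n}^2\le\|\chi g\|_{\Omega_n}\|\chi v\|_{\Omega_n}+\beta\,\big\||\nabla\chi|\,v\big\|_{\Omega_n}^2 .$$

This follows from (4) after rescaling.

## 5. Sufficiency of thickness

For $x\in\Omega$ and $K>1$, put
$$P_x=\Omega(x,\delta(x)/32),\qquad R_x=\{x'\in\Omega:\ |x'-x|<K\delta(x),\ \delta(x')>\delta(x)/K\}.$$

**Lemma 5.** *Assume (V) and let $E$ be thick. There is $K$ with the following property. For every $\eta>0$ there is $r_\eta>0$ such that, whenever $\delta(x)<r_\eta$,*
$$\int_{P_x}|u|^2\le\eta\int_{R_x}\big(|u|^2+\delta(x)^2|\nabla u|^2\big)+r_\eta^{-1}\int_{R_x\cap E}|u|^2 \tag{9}$$
*for all $u\in X$ with $Lu=0$, and*
$$\int_{P_x}|\varepsilon(u)|^2\le\eta\int_{R_x}\big(|u|^2+|\nabla u|^2\big)+r_\eta^{-1}\int_{R_x\cap E}|\varepsilon(u)|^2 \tag{10}$$
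*for all $u\in U$ with $Lu=0$.*

*Proof.* Choose $\gamma>0$ such that $|E\cap B(z,r)|\ge\gamma r^d$ for all small $r$ and all $z\in\Gamma_c$. By continuity this holds for $z\in F$. Put
$$\theta=\min(1/16,\ 2^{-d-2}\gamma),\qquad K=3(1+\ell)/\theta .$$

Suppose one of the two inequalities fails for some $\eta$ and every choice $r_\eta=1/n$. This gives points $x_n$ with $r_n:=\delta(x_n)<1/n$, and solutions $u_n$. Blow up at scale $r_n$ around a point $z_n\in F$ nearest to $x_n$. Let $\xi_n,P_n,R_n$ be the rescaled $x_n,P_{x_n},R_{x_n}$. We pass to subsequences freely. In particular $\xi_n\to\xi\in\overline{\Omega_\infty}$, with $|\xi|=1$.

Let $v_n$ be a multiple of $u_n(z_n+r_n\,\cdot)$, normalized below. It satisfies
$$\int_{\Omega_n}C_n\varepsilon(v_n):\varepsilon(\varphi)=\int_{\Omega_n}g_n\cdot\varphi,\qquad g_n=\omega^2r_n^2\rho_nv_n,$$
for every $\varphi$ in the rescaled space $W$ that vanishes near the rescaled set $F$.

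*Step 1: geometry.* Define
$$G_0=\{|y'|<2,\ \theta<h(y)<2(1+\ell)\},$$
$$G=G_0\cup\{y+\sigma e_d:\ y\in\Omega_\infty\cap B(\xi,\tfrac14),\ 0\le\sigma\le\tfrac18\}.$$
The set $G\subset\Omega_\infty$ is open. It is connected, because each of the vertical segments ends in $G_0$. By the choice of $K$, for large $n$ the set $R_n$ contains $G_0$ and $\Omega_n\cap B(\xi,\frac38)$. So it eventually contains any given compact subset of $G$.

The set $S=\{|y|\le1,\ h\ge2\theta\}$ is a compact subset of $G_0$. The slab $\{|y|<1,\ |h|<2\theta\}$ has measure at most $2^{d+1}\theta\le\gamma/2$. Therefore $|E_n\cap S|\ge\gamma/2$ for large $n$. This has the following consequence:

$(*)$ *If $k_n\to k$ in $L^2(S)$, $k$ is analytic on $G$, and $\|k_n\|_{E_n\cap S}\to0$, then $k\equiv0$ on $G$.*

Otherwise the zero set of $k$ is null, so $|\{y\in S:|k|<c\}|<\gamma/4$ for some $c>0$. Then $\|k\|_{E_n\cap S}^2\ge c^2\gamma/4$ for large $n$, a contradiction.

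*Step 2: proof of (9).* Normalize by $\|v_n\|_{P_n}=1$. Failure of (9) implies that $v_n$ is bounded in $H^1(R_n)$ and that $\|v_n\|_{R_n\cap E_n}\to0$. In particular $\|g_n\|_{R_n}\to0$. By (B1) and $(*)$, $v_n\to0$ in $L^2_{\rm loc}(G)$. By (B2), $\|v_n\|_{\Omega_n\cap B(\xi,1/5)}\to0$. This contradicts the normalization.

*Step 3: proof of (10).* Normalize by $\|\varepsilon(v_n)\|_{P_n}=1$. Failure of (10) gives
$$\|\nabla v_n\|_{R_n}^2+r_n^2\|v_n\|_{R_n}^2\le1/\eta,\qquad\|\varepsilon(v_n)\|_{R_n\cap E_n}\to0 .$$
Again $\|g_n\|_{R_n}\to0$.

Let $p_n$ be the mean of $v_n$ on a fixed ball compactly contained in $G_0$. By the Poincaré inequality, $v_n-p_n$ is bounded in $H^1_{\rm loc}(G)$. It is also bounded in $H^1(\Omega_n\cap B(\xi,\frac14))$. Indeed, integrate along the segment from $y$ to $y+e_d/8$. These segments lie in $R_n$, and their upper ends lie in a fixed compact subset of $G_0$.

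By (B1) and $(*)$, the limit of $v_n-p_n$ has zero strain on the connected set $G$. So it is an infinitesimal rigid motion $q$. Put $q_n=p_n+q$. By (B2),
$$\|v_n-q_n\|_{\Omega_n\cap B(\xi,1/5)}+\|v_n-q_n\|_{L^2(\partial\Omega_n\cap B(\xi,1/5))}\to0 . \tag{11}$$
Let $\chi_n$ be translates of a fixed cutoff, equal to $1$ on $B(\xi_n,\frac1{32})$ and supported in $B(\xi_n,\frac1{16})$. Along a subsequence, one of two cases occurs.

*Case 1: $B(x_n,r_n/16)$ misses $\Gamma_D$.* Then $\chi_n^2(v_n-q_n)$ is an admissible test function. Since $\varepsilon(q_n)=0$, we can apply (B3) to $v_n-q_n$. With (11), this gives $\|\varepsilon(v_n)\|_{P_n}\to0$, a contradiction.

*Case 2: $B(x_n,r_n/16)$ meets $\Gamma_D$.* By (G), $v_n$ vanishes on $\partial\Omega_n\cap B(\xi_n',c_0/16)$, where $\xi_n'\in\partial\Omega_n$ and this ball lies in $B(\xi_n,\frac18)$. By (11), the $L^2$ norm of $q_n$ on this patch tends to $0$. Hence $p_n$ is bounded, and $q_n$ converges to a rigid motion that vanishes on a relatively open piece of $\partial\Omega_\infty$.

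The zero set of a nonzero rigid motion is empty or has codimension at least two. So $q_n\to0$, and (11) holds with $q_n$ replaced by $0$. The test function $\chi_n^2v_n$ is admissible, and (B3) gives the same contradiction. ∎

**Proof that statement 1 implies (O$_0$) and (O$_1$).** Let $\mu=1$, or $\mu=(\delta+\tau)^{-2}$ with $0<\tau\le1$. We claim that, uniformly in $\tau$,
$$\int_\Omega\mu|u|^2\lesssim\int_E\mu|u|^2+\|\delta u\|^2\qquad(u\in X,\ Lu=0), \tag{12}$$
$$\|u\|_{H^1}\lesssim\|\varepsilon(u)\|_E+\|u\|\qquad(u\in U,\ Lu=0). \tag{13}$$

If $E$ contains a collar, (12) is immediate, and (13) follows from Korn's inequality and (6).

Otherwise (V) holds. Multiply (9) by $\delta(x)^{-d}\mu(x)$, integrate over $\{\delta(x)<r_\eta\}$, and apply Fubini's theorem with these two observations.

- If $\delta(x')<r_\eta/2$ and $x\in\Omega(x',\delta(x')/64)$, then $x'\in P_x$, $\delta(x)<r_\eta$, and $\delta(x)$ is comparable to $\delta(x')$. The set of such $x$ has measure $\gtrsim\delta(x')^d$.
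- If $x'\in R_x$, then $\delta(x)/K<\delta(x')<(K+1)\delta(x)$ and $|x-x'|<K^2\delta(x')$.

We obtain, with $c_1$ independent of $\eta$ and $\tau$,
$$\int_{\{\delta<r_\eta/2\}}\mu|u|^2\le c_1\eta\int_\Omega\mu\big(|u|^2+\delta^2|\nabla u|^2\big)+c_1r_\eta^{-1}\int_E\mu|u|^2 .$$
By (6) or (7), $\int\mu\delta^2|\nabla u|^2\lesssim\int\mu|u|^2<\infty$. Add $\int_{\{\delta\ge r_\eta/2\}}\mu|u|^2$ to both sides, and fix $\eta$ small enough to absorb the first term on the right. The added term is then $\lesssim\|\delta u\|^2$, which proves (12).

The same integration of (10), with $\mu=1$, gives
$$\int_{\{\delta<r_\eta/2\}}|\varepsilon(u)|^2\le c_1\eta\|u\|_{H^1}^2+c_1r_\eta^{-1}\|\varepsilon(u)\|_E^2 .$$
Use (6) on the rest of $\Omega$, apply Korn's inequality, and absorb. This proves (13).

Next we show that
$$\|u\|\lesssim\|u\|_E\qquad(u\in X,\ Lu=0). \tag{14}$$
If not, there are solutions $u_n$ with $\|u_n\|=1$ and $\|u_n\|_E\to0$. By (6) and Rellich's theorem, a subsequence of $\delta u_n$ converges in $L^2$. By (12) with $\mu=1$, the same subsequence of $u_n$ is Cauchy in $X$. Its limit $u$ satisfies $\|u\|=1$, $Lu=0$ and $u=0$ on $E$.

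Now (12) with $\mu=(\delta+\tau)^{-2}$, together with (7), shows that $\chi_\tau u$ is bounded in $W$ as $\tau\to0$. Since $\chi_\tau u\to u$ in $L^2$, we get $u\in W$. This contradicts (N) and proves (14).

Estimates (14) and (13) give (O$_0$) and (O$_1$) on $\ker L$. Lemma 4(c) extends them to $U$. ∎

## 6. Necessity of thickness

The $L^2$ case needs a boundary decay estimate for the adjoint equation. We prove it by blowing up at the worst scale, in the manner of Simon [8].

**Lemma 6.** *Assume (V). Suppose $w\in W$ and $g\in L^2(\Omega)$ satisfy $\langle Lv,w\rangle=\int g\cdot v$ for all $v\in U$. Then*
$$\|\nabla w\|_{\Omega(z,r)}\lesssim r\,(\|w\|_W+\|g\|)\qquad(z\in F,\ r>0).$$

*Proof.* Suppose not. Then there are pairs $(w_n,g_n)$ with $\|w_n\|_W+\|g_n\|\le1$, points $z_n\in F$ and radii $\sigma_n>0$ such that
$$m_n:=\max_{r\ge\sigma_n}r^{-1}\|\nabla w_n\|_{\Omega(z_n,r)}\to\infty .$$
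Let $r_n$ attain the maximum. Then $r_n\lesssim1/m_n\to0$. Blow up at $(z_n,r_n)$, and put
$$v_n(y)=m_n^{-1}r_n^{d/2-2}\,w_n(z_n+r_ny).$$
We have $\|\nabla v_n\|_{\Omega_n\cap B_1}=1$, and $\|\nabla v_n\|_{\Omega_n\cap B_R}\le R$ for $R\ge1$. By (5), $v_n$ is bounded in $H^1(\Omega_n\cap B_R)$ for each $R$.

For all $\varphi$ in the rescaled space $U$,
$$\int_{\Omega_n}C_n\varepsilon(v_n):\varepsilon(\varphi)=\int_{\Omega_n}\tilde g_n\cdot\varphi,\qquad \tilde g_n=\omega^2r_n^2\rho_nv_n+m_n^{-1}r_n^{d/2}g_n(z_n+r_n\,\cdot).$$
Moreover $\|\tilde g_n\|_{\Omega_n\cap B_R}\to0$. By (B1), a subsequence converges locally to an analytic field $v$ on $\Omega_\infty$.

By (G), along a further subsequence there is a fixed ball $B'$, centred on $\partial\Omega_\infty$, such that $\partial\Omega_n\cap B'$ lies in the rescaled $\Gamma_c$. The extensions of $v_n$ by zero are bounded in $H^1(B')$, and every $\varphi\in C_c^\infty(B')$ is admissible. Their weak limit therefore solves the homogeneous constant-coefficient system in all of $B'$. It vanishes where $h<0$, so by analyticity it vanishes in $B'$. Hence $v=0$ on the connected set $\Omega_\infty$.

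By (B2), $\|v_n\|_{\Omega_n\cap B_2}\to0$. Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. The test function $\chi^2v_n$ is admissible, so (B3) gives $\|\varepsilon(\chi v_n)\|_{\Omega_n}\to0$. Korn's inequality on $\Omega$ rescales to
$$\|\nabla\varphi\|_{\Omega_n}\lesssim\|\varepsilon(\varphi)\|_{\Omega_n}+r_n\|\varphi\|_{\Omega_n}.$$
Thus $\|\nabla v_n\|_{\Omega_n\cap B_1}\to0$, a contradiction. ∎

**Proof that (O$_s$) implies statement 1, for $s=0$ or $s=1$.** A field that vanishes a.e. on $E$ has zero gradient a.e. on $E$. So (O$_s$) implies (N).

A set containing a collar is thick. We may therefore assume (V), and suppose for contradiction that $E$ is not thick. Then there are $z_n\in\Gamma_c$ and $r_n\to0$ with
$$r_n^{-d}\,|E\cap B(z_n,r_n)|\to0. \tag{15}$$
Replacing these balls by the smaller ones provided by (G), we may assume $\partial\Omega\cap B(z_n,r_n)\subset\Gamma_c$.

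Blow up at $(z_n,r_n)$. Fix a closed ball $B_*\subset\Omega_\infty\cap B_1$ and a smooth function $\zeta$ supported in $B_*$ with $\int\zeta=1$. For large $n$, define
$$\lambda_n(v)=r_n^{1-s-d/2}\int_\Omega\zeta\Big(\frac{x-z_n}{r_n}\Big)\operatorname{div}v\,dx .$$
Then $|\lambda_n(v)|\lesssim\|v\|_{H^s}$ uniformly in $n$; for $s=0$, integrate by parts. By (O$_s$) and the Hahn–Banach theorem, there are bounded sequences $w_n\in W$ and $k_n\in Y$ with
$$\lambda_n(v)=\langle Lv,w_n\rangle+(k_n,M_sv)\qquad(v\in U). \tag{16}$$

Put $v_n(y)=r_n^{d/2-2+s}w_n(z_n+r_ny)$. For each fixed $R$, the quantity
$$\|\nabla v_n\|_{\Omega_n\cap B_R}=r_n^{s-1}\|\nabla w_n\|_{\Omega(z_n,Rr_n)}$$
is bounded. This is clear for $s=1$, and follows from (16) and Lemma 6 for $s=0$. By (5), the extensions of $v_n$ by zero are bounded in $H^1(B_1)$. Let $\bar v$ be a weak limit. It vanishes on $B_1\cap\{h<0\}$.

Take $v(x)=\varphi((x-z_n)/r_n)$ in (16), with $\varphi\in C_c^\infty(B_1)$. After rescaling,
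$$\int\zeta\operatorname{div}\varphi=\int_{\Omega_n}C_n\varepsilon(\varphi):\varepsilon(v_n)-\omega^2r_n^2\int_{\Omega_n}\rho_n\,\varphi\cdot v_n+r_n^{s-d/2}(k_n,M_sv).$$
For fixed $\varphi$ we have $\|M_sv\|\lesssim r_n^{-s}|E\cap B(z_n,r_n)|^{1/2}$. So the last term tends to zero by (15). In the limit,
$$\int\zeta\operatorname{div}\varphi=\int_{B_1}C_\infty\varepsilon(\varphi):\varepsilon(\bar v)\qquad(\varphi\in C_c^\infty(B_1)).$$

Thus $\bar v$ is analytic on the connected set $B_1\setminus B_*$. It vanishes on an open part of that set, so it is supported in $B_*$. Choose $\varphi$ with $\varphi(y)=y$ near $B_*$. The left side equals $d$. The right side equals $C_\infty I:\int\varepsilon(\bar v)=0$. This contradiction completes the proof of Theorem 1. ∎

**Remark 7.** Even without (V), condition (AB) fails for $M_1$ whenever $\Gamma_c\not\subset\overline E$.

To see this, choose a patch $\Gamma'\subset\Gamma_c$ at positive distance from $E$. Since $L|_W$ is Fredholm, the solutions of $Lu=0$ that vanish on $\Gamma_c\setminus\Gamma'$ form an infinite-dimensional space. On this space, (4) with $\chi=\operatorname{dist}(\cdot,\Gamma')$ gives $\|M_1u\|\lesssim\|u\|$. So (AB) would contradict Rellich's theorem.

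In particular, when boundary conditions are missing, [1, Theorem 1] never applies to $H^1$ data on a region compactly contained in $\Omega$.

## 7. Proof of Theorem 2

We now display the dependence on $C$ by subscripts.

### Analyticity

The infimum defining $\Lambda$ need not be attained in $U$. We therefore complete $U$ in the observation norm, as in Lions's Hilbert uniqueness method [9]. Fix $C_0\in Q$. Let $Z$ be the completion of $U$, modulo null vectors, for the seminorm $(\|L_{C_0}v\|_{W'}^2+\|Mv\|^2)^{1/2}$.

For a bounded symmetric $\hat C$ supported in $E$, the form $\hat a(v,\varphi)=\int_E\hat C\varepsilon(v):\varepsilon(\varphi)$ satisfies
$$|\hat a(v,\varphi)|\le\|Mv\|\,\|\hat C\varepsilon(\varphi)\| . \tag{17}$$
So it extends to $Z\times W$. It follows that, for every bounded uniformly positive $C$ equal to $C_0$ outside $E$, the operator $L_C$ extends to $Z$ and satisfies (8).

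The block operator of (S) on $Z\times W$ is affine in $C$. It is invertible, because $A_C$ and $L_C^*A_C^{-1}L_C+\kappa M^*M$ are coercive. Hence the solution $(u,w)$ is analytic in $C$.

Define
$$\mathcal L(v,\varphi,C)=\langle f-L_Cv,\varphi\rangle-\tfrac12a_C(\varphi,\varphi)+\tfrac\kappa2\|Mv-b\|^2 .$$
Then $J_C(v)=\max_\varphi\mathcal L(v,\varphi,C)$. By density, $\Lambda(C)=\min_ZJ_C=\mathcal L(u,w,C)$, which is analytic. System (S) says that $\mathcal L$ is stationary in its first two arguments at $(u,w)$. With $m=Mu-b$, we obtain
$$\Lambda(C)=\tfrac12a_C(w,w)+\tfrac\kappa2\|m\|^2,\qquad\Lambda'(C)[\hat C]=-\hat a(u,w)-\tfrac12\hat a(w,w). \tag{18}$$
The derivative formula is that of [1].

### A matrix inequality

For $C,C'\in Q$ we have, pointwise,
$$|(C'-C)\xi|^2\le2\kappa_*\,(C+C')\xi:\xi . \tag{19}$$

Isotropic tensors are simultaneously diagonalizable. In that case (19) reduces to
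$$\frac{(c-c')^2}{c+c'}\le\frac{(\beta-\alpha)^2}{\alpha+\beta}\qquad(c,c'\in[\alpha,\beta]),$$
which holds because $|c-c'|\le\beta-\alpha$ and $|c-c'|/(c+c')\le(\beta-\alpha)/(\alpha+\beta)$.

In general, let $|\xi|=1$ and $\sigma=(C+C')\xi:\xi$. Since $(C-\alpha)(\beta-C)\ge0$, we have $|C\xi|^2\le(\alpha+\beta)\,C\xi:\xi-\alpha\beta$, and likewise for $C'$. By the parallelogram law,
$$\begin{aligned}|(C'-C)\xi|^2&=2|C\xi|^2+2|C'\xi|^2-|(C+C')\xi|^2\\&\le2(\alpha+\beta)\sigma-4\alpha\beta-\sigma^2\ \le\ 2(\sqrt\beta-\sqrt\alpha)^2\sigma .\end{aligned}$$
The last step uses $\sigma^2+4\alpha\beta\ge4\sqrt{\alpha\beta}\,\sigma$.

### Proof of (3)

Let $(u,w)$ solve (S) for $C$. Put $\hat C=C'-C$ and
$$D=\Lambda'(C)[\hat C],\qquad p^2=\tfrac12\big(a_C(w,w)+a_{C'}(w,w)\big),\qquad\nu=\sqrt\kappa\,\|m\|,\qquad q=\sqrt{\kappa_*/\kappa}.$$
For $e\in Z$, equations (S) and (18) give
$$\langle f-L_{C'}(u+e),w\rangle=D+p^2-\kappa(m,Me)-\hat a(e,w).$$
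Now use $J_{C'}(u+e)\ge\mathcal L(u+e,tw,C')$. This yields
$$\begin{aligned}J_{C'}(u+e)\ge{}&tD+\tfrac{t^2}2a_C(w,w)+t(1-t)p^2+\tfrac12\nu^2\\&+(1-t)\kappa(m,Me)-t\,\hat a(e,w)+\tfrac\kappa2\|Me\|^2 .\end{aligned} \tag{20}$$

By (17) and (19), $|\hat a(e,w)|\le2qp\sqrt\kappa\,\|Me\|$. Minimizing over $\|Me\|$ shows that the second line of (20) is at least $-\frac12\big((1-t)\nu+2tqp\big)^2$. By the Cauchy–Schwarz inequality,
$$\big((1-t)\nu+2tqp\big)^2\le\Big(\frac{1-t}{1+t}+\frac{2tq^2}{1-t}\Big)\Big((1-t^2)\nu^2+2t(1-t)p^2\Big).$$
Our choice of $t$ means that $q^2=(1-t)/(1+t)$, so the first factor equals $1$. Therefore
$$J_{C'}(u+e)\ge tD+\tfrac{t^2}2\big(a_C(w,w)+\nu^2\big)=tD+t^2\Lambda(C).$$
Taking the infimum over $e$ proves (3).

At a stationary point $D\ge0$ for all $C'\in Q$, so $\Lambda(C)\le t^{-2}\inf_Q\Lambda$. For exact data, this infimum is zero.

**A Hessian bound.** Inequality (20) also holds with $t=1$, for every $\kappa>0$. With (17) it gives
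$$\Lambda(C+\hat C)\ge\Lambda(C)+D-\frac1{2\kappa}\|\hat C\varepsilon(w)\|^2 .$$
Scaling $\hat C$ to zero, we find
$$\Lambda''(C)[\hat C,\hat C]\ge-\frac{2\|\hat C\|_\infty^2}{\alpha\kappa}\,\Lambda(C).$$
For $b=Mu^m$ we have $\Lambda(C)\le\frac12\|f-L_Cu^m\|_{W'}^2$ for all $\kappa$. This recovers the asymptotic nonnegativity in [1, Theorem 2], with an explicit remainder.

### Optimality of the isotropic threshold

Take $\Gamma_D=\partial\Omega$, $E=\Omega$, $\rho=1$, $Mu=(u,\varepsilon(u))$ and $Q=\{c\,\mathrm{Id}:\alpha\le c\le\beta\}$. Let $\phi\in H_0^1$ satisfy $\|\varepsilon(\phi)\|=1$ and
$$\int\varepsilon(\phi):\varepsilon(v)=\lambda\int\phi\cdot v\qquad(v\in H_0^1).$$
Given $\kappa<\kappa_*$, choose the eigenvalue $\lambda$ so large that $\kappa'=\kappa(1+1/\lambda)<\kappa_*$. Put $\bar c=(\alpha+\beta)/2$ and $\omega^2=\lambda\bar c$. Use the exact data $f=L_{\alpha\mathrm{Id}}\phi$ and $b=M\phi$.

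The eigenbasis diagonalizes all the forms involved, so the minimizer of $J$ has the form $(1+e)\phi$ with $e\in\mathbb R$. Thus
$$\Lambda(c)=\min_{e\in\mathbb R}\left[\frac{\big(c-\alpha+(c-\bar c)e\big)^2}{2c}+\frac{\kappa'}2e^2\right]=\frac{(c-\alpha)^2}{2\big(c+(c-\bar c)^2/\kappa'\big)} .$$
The derivative at $c=\beta$ has the sign of
$$\alpha+\beta-\frac{(\beta-\alpha)^2}{2\kappa'},$$
which is negative. So $c=\beta$ is a strict local minimizer on $[\alpha,\beta]$, while $\Lambda(\beta)>0=\Lambda(\alpha)$. ∎
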